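\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathcal F}
\title{Some planar domains that sound the same}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Buser, Conway, Doyle and Semmler found two isospectral drums whose
normalized eigenfunctions agree at one marked point.
We give an isospectral pair for which they agree at three non-collinear
points. We give a second isospectral pair that sounds the same when struck
anywhere on one segment and heard anywhere on another.
For every $n$ we give $n$ different polygons, not required to be
isospectral, that sound the same when struck at a marked point and heard
there or anywhere on a segment.
The segments cannot be replaced by open sets.
\end{abstract}

\section{Introduction}

Kac \cite{kac} asked whether the Dirichlet spectrum determines a plane
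domain, and Gordon, Webb and Wolpert \cite{gww} showed that it does not.
But a listener hears amplitudes as well as frequencies.
Let $\phi_1,\phi_2,\ldots$ be an orthonormal basis of real Dirichlet
eigenfunctions of a bounded domain, with eigenvalues $\lambda_j$.
If the drum is struck at $x$ and a microphone is placed at $y$, the
amplitude belonging to the eigenvalue $\lambda$ is governed by
\[
E_\lambda(x,y)=\sum_{\lambda_j=\lambda}\phi_j(x)\phi_j(y).
\]
Say that domains containing $x$ and $y$ {\em sound the same from $x$ to $y$}
if they have the same $E_\lambda(x,y)$ for every $\lambda$.
Equivalently, their heat kernels agree at $(x,y)$ for all time.

Buser, Conway, Doyle and Semmler \cite{bcds} constructed a {\em homophonic}
pair: two non-congruent isospectral domains which, suitably placed, sound the
same from one special point to itself.
We know of no published example with more points or with more drums.
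The related problem of finding two points of a single drum that sound alike
is studied in \cite{dixon,fan}.

One might hope that more microphones would tell drums apart, or that only a
few drums could share a sound. Our first two theorems show otherwise.

\begin{theorem}\label{segments}
There are two non-congruent isospectral simple polygons, and two open
segments $a$ and $b$ interior to both, such that the polygons sound the same
from every point of $a$ to every point of $b$.
This holds for Dirichlet and for Neumann conditions.
\end{theorem}

\begin{theorem}\label{many}
For every $n$ there are $n$ pairwise non-congruent simple polygons of the same
area and perimeter, and a point $p$ and an open segment $b$ interior to all
of them, such that they all sound the same from $p$ to $p$, and from $p$ to
every point of $b$.
Any two of them also sound the same from $p$ to every point of some segment
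passing through $p$.
\end{theorem}

Theorem \ref{many} does not assert isospectrality, since it says nothing
about modes that a blow at $p$ leaves silent.
Our third theorem keeps the full conclusion of \cite{bcds}, with three
points in place of one.

\begin{theorem}\label{three}
There are two non-congruent bounded connected plane domains with the same
Dirichlet spectrum, and three non-collinear points $p_1,p_2,p_3$ interior to
both, such that corresponding members of suitable orthonormal bases of
eigenfunctions satisfy
\[
\phi_j(p_i)=\phi'_j(p_i)\qquad(i=1,2,3;\ j=1,2,\ldots).
\]
In particular, the domains sound the same from any of these points to any
of them.
\end{theorem}

These last domains are slit rectangles with round holes.
In Section \ref{limits} we show that microphones filling an open set do
determine a polygon, so the listening sets in Theorems \ref{segments} and
\ref{many} cannot be thickened.

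\section{Transplantation}\label{transplant}

We begin with the example for Theorem \ref{segments}, identifying the plane
with $\mathbb C$.
Take the equilateral triangle with vertices $0$, $5$, $5e^{i\pi/3}$.
Cut off the corner at $0$ along the segment from $1$ to $2e^{i\pi/3}$, and cut
off the other two corners so as to keep the threefold rotational symmetry.
What remains is a hexagon $X$ whose angles are alternately $\pi/2$ and
$5\pi/6$. Two of its sides are
\[
a=(1,3),\qquad b=e^{i\pi/3}(2,4),
\]
and a rotation of $X$ carries $b$ to $a$.
Let $\alpha$ and $\beta$ be the reflections in these sides.
Our polygons (Figure \ref{fans}) are the interiors $\Omega$ and $\Omega'$ of
\[
\alpha X\cup X\cup\beta X\cup\beta\alpha X
\qquad\mbox{and}\qquad
\alpha\beta X\cup\alpha X\cup X\cup\beta X .
\]
Each is a chain of four hexagons lying in consecutive sectors of angle
$\pi/3$, and so is a simple polygon.

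\begin{figure}[ht]
\centering
\newcommand{\hex}[1]{\draw[#1]
(1,0)--(3,0)--(4.5,0.866)--(3.5,2.598)--(2,3.464)--(1,1.732)--cycle;}
\newcommand{\common}{\hex{rotate=0}\hex{yscale=-1}\hex{rotate=120,yscale=-1}
\draw[ultra thick] (1,0)--(3,0) (1,1.732)--(2,3.464);
\node at (2.7,1.5) {$X$};\node at (2,-0.6) {$a$};\node at (0.9,2.9) {$b$};}
\begin{tikzpicture}[scale=0.45]
\common\hex{rotate=120}
\begin{scope}[xshift=11cm]\common\hex{rotate=-120}\end{scope}
\end{tikzpicture}
\caption{Two fans. Strike on $a$ and listen on $b$.}\label{fans}
\end{figure}

Each polygon has exactly three inward corners, one on each glued side.
For $\Omega$ they are $3$, $2e^{i\pi/3}$, $3e^{2i\pi/3}$, forming a triangle
with sides $\sqrt7,\sqrt7,3\sqrt3$.
For $\Omega'$ they are $2e^{-i\pi/3}$, $3$, $2e^{i\pi/3}$, forming a triangle
with sides $\sqrt7,\sqrt7,2\sqrt3$.
So the polygons are not congruent.

To compare their sounds we use Buser's method of transplantation
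\cite{buser}, which we base on two standard facts.
First, a function on a domain assembled from tiles belongs to $H^1_0$ exactly
when it is $H^1$ on each tile, its traces match along the glued sides, and its
traces vanish on the rest of the tile boundaries.
For Neumann conditions one uses $H^1$, and drops the last requirement.
Second, the eigenfunctions are determined by this space together with the two
forms $\int f^2$ and $\int|\nabla f|^2$.
So a linear bijection preserving both forms carries an orthonormal basis of
eigenfunctions to another, with the same eigenvalues.
We call such a bijection an {\em equivalence}.
Eigenfunctions are smooth in the interior, so identities between their traces
on interior segments hold pointwise.

For any polygon $X$ with two chosen sides $a$ and $b$, let $\F(X;a,b)$ be the
space of pairs $(f_1,f_2)$ of functions in $H^1(X)$ such that
\[
f_1=f_2\mbox{ on }a,\qquad f_2=0\mbox{ on }b,\qquad
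f_1=f_2=0\mbox{ on the other sides}.
\]
The two forms are summed over the pair. Put
\begin{equation}\label{swap}
g_1=\frac{f_1+f_2}{\sqrt2},\qquad g_2=\frac{f_1-f_2}{\sqrt2}.
\end{equation}
Then $g_1=g_2$ on $b$ and $g_2=0$ on $a$.
The substitution is orthogonal and is its own inverse, so it is an equivalence
from $\F(X;a,b)$ to $\F(X;b,a)$.
It is the transplantation that Levitin, Parnovski and Polterovich
\cite[Section 3]{lpp} used for mixed boundary problems.
We shall exploit its effect on values:
\begin{equation}\label{values}
g_1=\sqrt2\,f_1\ \mbox{ on }a,\qquad g_1=f_1/\sqrt2\ \mbox{ on }b.
\end{equation}

Now $\Omega$ is symmetric under $\beta$, and $\Omega'$ under $\alpha$.
Split the functions on each into even and odd parts for its own symmetry.

The odd Dirichlet problem on $\Omega$ is the Dirichlet problem on
$X\cup\alpha X$, and that on $\Omega'$ is the Dirichlet problem on
$X\cup\beta X$. These two double hexagons are congruent, by the rotation of
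$X$. So the odd spectra agree.
Odd eigenfunctions of $\Omega$ vanish on $b$ and those of $\Omega'$ vanish on
$a$. Hence they contribute nothing to $E_\lambda(x,y)$ for $x\in a$, $y\in b$.

An even function $f$ on $\Omega$ is described by the pair
$(f,f\circ\alpha)$ on $X$, and these pairs make up $\F(X;a,b)$.
An even function $g$ on $\Omega'$ is described by $(g,g\circ\beta)$, and these
pairs make up $\F(X;b,a)$.
In both cases passing to the pair halves the two forms.
So (\ref{swap}) is an equivalence between the even problems, and
(\ref{values}) gives
\[
g(x)g(y)=f(x)f(y)\qquad(x\in a,\ y\in b).
\]
Summing over each eigenspace proves Theorem \ref{segments} for Dirichlet
conditions.

For Neumann conditions the roles are reversed.
The even problems are the Neumann problems on the two congruent double
hexagons. Odd functions on $\Omega$ give the pairs with $f_1=f_2$ on $a$ and
$f_1=0$ on $b$. Odd functions on $\Omega'$ give the pairs with $g_1=g_2$ on
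$b$ and $g_1=0$ on $a$. These are equivalent by
\[
g_1=\frac{f_2-f_1}{\sqrt2},\qquad g_2=\frac{f_2+f_1}{\sqrt2},
\]
so the polygons are Neumann isospectral.

The odd eigenfunctions of $\Omega$ again vanish on $b$.
Split the even ones by their parity under $\alpha$ on $X\cup\alpha X$.
Those that are odd under $\alpha$ vanish on $a$.
The rest are the Neumann eigenfunctions of $X$, copied onto all four tiles.
So for $x\in a$ and $y\in b$, the Neumann amplitude $E_\lambda(x,y)$ of
$\Omega$ is one quarter of that of $X$.
The same argument applies to $\Omega'$, and Theorem \ref{segments} is proved.

\section{Further examples}

\subsection*{Any number of drums}

Let $N=2n+1$ and $\omega=e^{i\pi/N}$.
Let $Y$ be the regular $2N$-gon whose vertices are the powers of $\omega$.
Let $p=0$ be its center, $b$ its side from $1$ to $\omega$, and $\beta$ the
reflection in the line $\ell$ containing $b$.
For $j=1,\ldots,n$, let $m_j$ be the diagonal joining $\pm\omega^{-j}$, and
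$\sigma_j$ the reflection in it.
Let $H_j$ be the half of $Y$ cut off by $m_j$ that contains $b$.
We take $\Omega_j$ to be the interior of
\[
Y\ \cup\ \beta H_j\ \cup\ \sigma_j\beta H_j .
\]
This is the regular polygon with two ears, each a copy of half of it.

Each ear meets $Y$ in just one side, since $Y$ is convex.
To see that the ears are disjoint, we check that $\beta H_j$ misses the line of
$m_j$. This is clear if that line is parallel to $\ell$.
Otherwise the two lines meet at a point $q$ outside the closure of $b$, and
$H_j$ lies in the wedge at $q$ between the rays towards $0$ and towards the
midpoint of $b$.
These three points form a triangle with a right angle at the midpoint, so the
wedge is acute. The wedge and its mirror image in $\ell$ therefore span less
than $\pi$, and the mirror image meets the line of $m_j$ only at $q$, which is
not in $\beta H_j$.
Thus $\Omega_j$ is a simple polygon. Its area and perimeter do not depend on
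$j$, because the halves $H_j$ are congruent.

The inward corners of $\Omega_j$ are the four ends of $b$ and $\sigma_jb$.
Their convex hull has perimeter
\[
2|1-\omega|+2\sin\frac{j\pi}N+2\sin\frac{(j+1)\pi}N .
\]
In passing from $j$ to $j+1\le n$ this increases by
$4\sin(\pi/N)\cos((j+1)\pi/N)$, which is positive.
So no two of the polygons are congruent.

We compare them all with one auxiliary drum: the polygon $Y$, free along $b$
and fixed along its other sides.
Its functions are the $u\in H^1(Y)$ that vanish on those other sides.
They correspond to the pairs $(u,u\circ\sigma_j)$ making up $\F(H_j;m_j,b)$.
The functions $f\in H^1_0(\Omega_j)$ that are even under $\sigma_j$ correspond
to the pairs $(f,f\circ\beta)$ making up $\F(H_j;b,m_j)$.
The first correspondence preserves the two forms, and the second halves them.
By (\ref{swap}), then, the rule
\[
f(z)=\frac{u(z)+u(\sigma_jz)}2,\qquad
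f(\beta z)=\frac{u(z)-u(\sigma_jz)}2\qquad(z\in H_j)
\]
is an equivalence from the auxiliary problem to the even problem on
$\Omega_j$.
Since $\sigma_j$ fixes $0$ and $u$ vanishes on $\sigma_jb$, corresponding
eigenfunctions satisfy
\[
f(0)=u(0),\qquad f=u/2\ \mbox{ on }b .
\]
The right-hand sides do not involve $j$.
The odd eigenfunctions of $\Omega_j$ vanish at $0$.
Hence all the $\Omega_j$ sound the same from $0$ to $0$, and from $0$ to each
point of $b$.

Finally, use polar coordinates $(r,\theta)$, allowing negative $r$ and
measuring $\theta$ from the perpendicular bisector of $b$.
The auxiliary drum is symmetric in this line, so we may take each
eigenfunction $u$ to be even or odd in $\theta$.
The odd ones vanish at $0$ and can be ignored.
Let $\theta_j$ be the direction of $m_j$.
For even $u$, the transplant to $\Omega_j$ satisfies, inside $Y$,
\[
f(r,\theta_j+\theta_k)
=\frac{u(r,\theta_j+\theta_k)+u(r,\theta_j-\theta_k)}2 ,
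\]
and this is symmetric in $j$ and $k$.
So $\Omega_j$ and $\Omega_k$ sound the same from $0$ to every point of the open
chord of $Y$ through $0$ in direction $\theta_j+\theta_k$.
This proves Theorem \ref{many}.

\subsection*{Three special points}

Start with the rectangle $(0,3)\times(0,4)$ and remove the two slits
\[
[2,3]\times\{1\}\qquad\mbox{and}\qquad[0,2]\times\{3\}.
\]
Let $R_t$ be what is left after also removing the closed discs of radius
$1/10$ centered at the points $(2i\pm t,2j\pm t)$, for all integers $i,j$ and
all choices of sign.
We compare $R=R_{1/3}$ with $R'=R_{2/3}$ (Figure \ref{slits}), at the points
\[
p_1=(1,1),\qquad p_2=(1,2),\qquad p_3=(2,2).
\]
A congruence from $R$ to $R'$ would preserve the rectangle and, since the
slits have different lengths, each slit.
It would therefore be the identity. So the domains are not congruent.

\begin{figure}[ht]
\centering
\newcommand{\drum}[1]{
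\draw[dotted] (0,0) grid (3,4);
\draw[thick] (0,0) rectangle (3,4) (2,1)--(3,1) (0,3)--(2,3);
\foreach \x in {#1,2-#1,2+#1}{\foreach \y in {#1,2-#1,2+#1,4-#1}{
\draw (\x,\y) circle (0.1);}}
\fill (1,1) circle (0.06) (1,2) circle (0.06) (2,2) circle (0.06);}
\begin{tikzpicture}
\drum{0.333}
\begin{scope}[xshift=5cm]\drum{0.667}\end{scope}
\end{tikzpicture}
\caption{The domains $R$ and $R'$. The special points are black.}\label{slits}
\end{figure}

Each domain consists of twelve square tiles, in columns $i=0,1,2$ and rows
$j=0,1,2,3$, any two neighbors being mirror images.
Let $Q$ and $Q'$ be the tiles of $R$ and $R'$ in the unit square.
Name the sides of that square
\[
a:\ x=1,\qquad b:\ x=0,\qquad c:\ y=1,\qquad d:\ y=0 .
\]
Let $\tau_{ij}$ be the product of reflections in grid lines that carries the
unit square to the square in column $i$ and row $j$.
We record a function $f$ on $R$ as a function $F$ on $Q$ with values in
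$\mathbb R^3\otimes\mathbb R^4$, whose components are
\[
F_{ij}=(-1)^{i+j}f\circ\tau_{ij}.
\]
The gluing along the four kinds of side is described by four permutation
matrices:
\begin{itemize}
\item[] $A$ exchanges columns 0 and 1;
\item[] $B$ exchanges columns 1 and 2;
\item[] $C$ exchanges rows 0 and 1 in columns 0 and 1, and rows 2 and 3 in
column 2;
\item[] $D$ exchanges rows 1 and 2.
\end{itemize}
A tile is fixed by one of these exactly when the corresponding side lies on the
boundary. Hence $f\in H^1_0(R)$ if and only if $F$ is $H^1$, vanishes on the
circle, and satisfies
\begin{equation}\label{bc}
\begin{aligned}
AF&=-F\mbox{ on }a,&\qquad BF&=-F\mbox{ on }b,\\
CF&=-F\mbox{ on }c,&\qquad DF&=-F\mbox{ on }d.
\end{aligned}
\end{equation}
The same description, with the same matrices, applies to $R'$ and $Q'$.

Let $e_0,e_1,e_2$ be the standard basis of $\mathbb R^3$.
In $\mathbb R^4$ use the orthonormal basis
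\[
\begin{aligned}
h&=\tfrac12(1,1,1,1),&\qquad h_0&=\tfrac12(1,1,-1,-1),\\
h_1&=\tfrac12(1,-1,1,-1),&\qquad h_2&=\tfrac12(-1,1,1,-1).
\end{aligned}
\]
Let $U$ be the span of the three vectors $u_i=e_i\otimes h$, and $W$ the span
of the nine vectors $w_{ik}=e_i\otimes h_k$.
These orthogonal complements are invariant under all four matrices, so
(\ref{bc}) applies separately to the components $F_U$ and $F_W$.

On $U$, the matrix $A$ exchanges $u_0$ and $u_1$, the matrix $B$ exchanges
$u_1$ and $u_2$, and $C$ and $D$ are the identity.
Thus the involution $Su_i=u_{2-i}$ satisfies
\begin{equation}\label{S}
SAS=B,\qquad SCS=D\qquad\mbox{on }U.
\end{equation}
On $W$ the matrices make the following exchanges, and fix the other basis
vectors:
\[
\begin{array}{ll}
A:\ w_{0k}\leftrightarrow w_{1k}\quad(k=0,1,2),&\\[2pt]
B:\ w_{1k}\leftrightarrow w_{2k}\quad(k=0,1,2),&\\[2pt]
C:\ w_{i1}\leftrightarrow w_{i2}\quad(i=0,1),& w_{21}\leftrightarrow-w_{22},\\[2pt]
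D:\ w_{i0}\leftrightarrow w_{i1}\quad(i=0,1,2).&
\end{array}
\]
Apart from one sign, this list is symmetric in the two subscripts.
The sign can be absorbed into $w_{22}$, which $A$ and $D$ both fix.
Indeed, the orthogonal involution
\[
Tw_{22}=-w_{22},\qquad Tw_{ik}=w_{ki}\ \mbox{ otherwise,}
\]
satisfies
\begin{equation}\label{T}
TAT=D,\qquad TBT=C\qquad\mbox{on }W.
\end{equation}

The two relations (\ref{S}) and (\ref{T}) permute the sides in different ways,
and each permutation is realized by an isometry from $Q'$ to $Q$.
The half-turn $\nu(x,y)=(1-x,1-y)$ exchanges $a$ with $b$ and $c$ with $d$.
The reflection $\kappa(x,y)=(1-y,1-x)$ exchanges $a$ with $d$ and $b$ with $c$.
Both carry the hole at $(\frac23,\frac23)$ to the hole at $(\frac13,\frac13)$.
We therefore transplant by
\[
F'(z)=S\,F_U(\nu z)+T\,F_W(\kappa z)\qquad(z\in Q').
\]
By (\ref{S}) and (\ref{T}), $F'$ satisfies (\ref{bc}) if and only if $F$ does.
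The map is invertible, respects vanishing on the circles, and preserves both
forms. So it is an equivalence $f\mapsto f'$, and $R$ and $R'$ are
isospectral.

It remains to follow the special values.
The points $p_1,p_2,p_3$ correspond to the corners $z_1=(1,1)$, $z_2=(1,0)$,
$z_3=(0,0)$ of the unit square.
For an eigenfunction $f$, adding the contributions of the four tiles around
$p_s$ gives
\[
4f(p_s)=\langle F,r_s\rangle(z_s)\qquad(s=1,2,3),
\]
where
\[
\begin{aligned}
r_1&=(e_0-e_1)\otimes(1,-1,0,0)=w_{01}-w_{02}-w_{11}+w_{12},\\
r_2&=(e_0-e_1)\otimes(0,-1,1,0)=w_{01}-w_{00}-w_{11}+w_{10},\\
r_3&=(e_2-e_1)\otimes(0,-1,1,0)=w_{21}-w_{20}-w_{11}+w_{10}.
\end{aligned}
\]
All three vectors lie in $W$.
The map $T$ exchanges $r_1$ with $r_3$ and fixes $r_2$, while $\kappa$
exchanges $z_1$ with $z_3$ and fixes $z_2$. Consequently
\[
f'(p_1)=f(p_3),\qquad f'(p_2)=f(p_2),\qquad f'(p_3)=f(p_1).
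\]
Reflection in the line $x+y=3$ exchanges $p_1$ with $p_3$ and fixes $p_2$.
So $R$ and the reflected copy of $R'$ have the properties stated in
Theorem \ref{three}.

\section{Where the examples come from}

The pairs in \cite{bcds} come from Sunada's theorem \cite{sunada}: the two
gluing patterns give equivalent linear representations of a finite group.
(See \cite{herbrich} for the matrix form of this condition.)
Our patterns share only one large constituent, and the response we measure
is carried by that constituent in the Dirichlet case.
Whatever is left over has to be matched by a symmetry of the tile.

For the fans, the shared constituent is the two-dimensional representation of
the dihedral group of order 8, as in \cite{lpp}.
The leftovers are the double hexagons, which the rotation matches.
An algebraic relative of this device is M\"uller's series of Kronecker
conjugate polynomials \cite{muller}.
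The polygons with ears use the same representation once for each of $n$
mirrors of $Y$. Their leftovers are not matched, but they are silent at the
center.

For the slit rectangles, $A,B,C,D$ are the simple reflections of the Weyl
group $F_4$, acting on its twelve pairs of long roots.
Reversing their order gives the action on pairs of short roots.
The two actions share the space $W$ of traceless quadratic forms on
$\mathbb R^4$. The leftovers are two strips of three tiles, which are congruent
because the hole lies on a diagonal of the tile.

\section{What can be heard}\label{limits}

The following simple observation marks the limit of Theorems \ref{segments}
and \ref{many}.

\begin{proposition}
Suppose that two simple polygons $\Omega$ and $\Omega'$, with Dirichlet
conditions, sound the same from a point $p$ to every point of an open disc.
Then $\Omega=\Omega'$.
\end{proposition}

Indeed, the first eigenvalue of each is simple, and its eigenfunction can be
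taken positive in the interior. It is therefore the least $\lambda$ for which
$E_\lambda(p,\cdot)$ is non-zero on the disc.
It follows that $\phi_1=c\phi_1'$ on the disc for some $c>0$.
By analyticity this persists throughout the component $V$ of
$\Omega\cap\Omega'$ containing the disc.
If $V\ne\Omega$, there is a point $z\in\Omega\cap\partial V$, and it must lie
on $\partial\Omega'$.
As we approach $z$ from $V$, the function $\phi_1'$ tends to $0$ while $\phi_1$
tends to $\phi_1(z)>0$, which is impossible.
So $V=\Omega$, and likewise $V=\Omega'$.

We have not been able to combine all our conclusions in a single example.
In particular, we do not know whether the polygons of Theorem \ref{many} can
be chosen isospectral, or whether Theorem \ref{three} holds with four points.

\end{document}
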